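# Skew derivations of quantum affine spaces and quantum tori for arbitrary automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jordan determined the σ-derivations of quantum affine spaces, quantum tori and the intermediate localizations when σ is toric. We determine them for every automorphism σ, over any field and for any parameters. On a quantum affine space, Jordan's dichotomy survives: either σ is conjugation by a Laurent monomial, or every σ-derivation becomes inner after inverting a normal element. On quantum tori the dichotomy can fail, even in the division ring of fractions, and we determine exactly when.

## 1. Introduction

Let $K$ be a field and $(q_{ij})$ a multiplicatively antisymmetric $n\times n$ matrix over $K$. Let $T$ be the quantum torus generated by $x_1^{\pm1},\dots,x_n^{\pm1}$, with $x_ix_j=q_{ij}x_jx_i$. Fix $I\subseteq\{1,\dots,n\}$ and put
$$A=\operatorname{span}\{x^a: a\in\mathbb Z^n,\ a_i\ge 0\text{ for } i\in I\}.$$
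This is the quantum affine space if $I=\{1,\dots,n\}$, the torus $T$ if $I=\emptyset$, and a *selectively localized quantum space* in general.

For a $K$-algebra automorphism $\sigma$ of $A$, a *σ-derivation* is a linear map with $\delta(ff')=\sigma(f)\delta(f')+\delta(f)f'$. Write $\delta_b(f)=bf-\sigma(f)b$. The $\delta_b$ with $b\in A$ are *inner*, and $\operatorname{Out}_\sigma(A)$ denotes the quotient of $\operatorname{Der}_\sigma(A)$ by them.

### Previous results

- For $\sigma=\mathrm{id}$, the derivations were found by Alev and Chamarie [AC] and by Osborn and Passman [OP].
- Naidu, Shroff and Witherspoon [NSW] computed the twisted Hochschild cohomology of quantum affine space for diagonal actions of finite groups in characteristic zero.
- Jordan [J, §§4–6], extending [AB], determined $\operatorname{Der}_\sigma(A)$ for every *toric* $\sigma$, meaning $\sigma(x_i)\in K^*x_i$. He showed that either $\sigma$ is inner on $T$ or every σ-derivation is inner on $T$. In the second case he found a normal element of degree one in $A[z;\sigma,\delta]$.
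- Baltazar and Cavalheiro [BC] treated the non-toric automorphisms of the plane $x_1x_2=-x_2x_1$, over an algebraically closed field of characteristic zero.
- For commutative unique factorization domains, Hartwig, Larsson and Silvestrov [HLS] showed that, if $\sigma\ne\mathrm{id}$, the σ-derivations are the multiples of $(\mathrm{id}-\sigma)/\gcd((\mathrm{id}-\sigma)A)$.

We remove the hypothesis on $\sigma$. To my knowledge no classification for arbitrary $\sigma$ was known outside the commutative case and the quantum plane. We need no description of $\operatorname{Aut}(A)$, which is unknown in general.

### Notation

Let $\Gamma=\mathbb Z^n$, with basis $e_1,\dots,e_n$, and let $\mathbb N=\{0,1,2,\dots\}$. Define $q:\Gamma\times\Gamma\to K^*$ by $x^ax^{a'}=q(a,a')x^{a'}x^a$. It induces a nondegenerate alternating bicharacter on
$$G=\Gamma/\{a:q(a,\Gamma)=1\}.$$
Write $\bar a$ for the class of $a$, and $\varepsilon_i=\bar e_i$. Grade $A$ and $T$ by $G$, with $|x^a|=\bar a$. *Homogeneous* always refers to this grading.

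The centre $Z=T_0$ of $T$ is a Laurent polynomial ring. Put $F=\operatorname{Frac}Z$ and $B=T\otimes_ZF$. We write $b_g$ for the component of $b\in B$ of degree $g$, and $V_C=\bigoplus_{g\in C}V_g$ for a graded space $V$ and $C\subseteq G$. Conjugation by any monomial of degree $g$ is the toric automorphism
$$\tau_g(f)=q(g,|f|)f .$$

In §2 we show that homogeneous elements of $A$ have greatest common divisors. We also show that $\sigma$ extends to $B$, and that $\sigma(A_g)=A_{sg}$ for an automorphism $s$ of $G$. Put
$$y_i=\sigma(x_i),\qquad H=(s-1)G,\qquad G^s=\ker(s-1),$$
$$\eta(a)=(s-1)\bar a,\qquad h_i=\eta(e_i),\qquad \Gamma_0=\ker\eta .$$

For a coset $C=g+H$, let $\operatorname{Der}_C$ consist of the σ-derivations with $\delta(x_i)\in A_{C+\varepsilon_i}$ for all $i$. Let $\operatorname{Out}_C=\operatorname{Der}_C/\{\delta_b:b\in A_C\}$. We shall see that
$$\operatorname{Der}_\sigma(A)=\bigoplus_{C\in G/H}\operatorname{Der}_C,\qquad \operatorname{Out}_\sigma(A)=\bigoplus_{C\in G/H}\operatorname{Out}_C .$$

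Three definitions enter the answer.

- If $H$ is finite, let
$$N_g=\gcd\{\sigma(f)-\tau_g(f): f\text{ a monomial of }A,\ |f|\in G^s\},$$
with $N_g=0$ if all these elements vanish. Generators of this monoid of monomials suffice. In particular, $N_g=\gcd_i(y_i-\tau_g(x_i))$ when $H=0$.
- $C=g+H$ is a *theta coset* if $H$ has rank one and $\sigma(x^a)=\tau_g(x^a)$ for all $a\in\Gamma_0$.
- $\sigma$ is a *dilatation at $j$* if $j\in I$, $h_j\neq0$, and $h_k=0$ for all $k\ne j$.

### Results

**Theorem A.** *Let $\sigma$ be any automorphism of $A$, and let $C=g+H$. In (1)–(4), assume that $\sigma$ is not a dilatation.*

**(1)** *Suppose $H$ is finite and $N_g=0$. This happens exactly when $\sigma=\tau_g$. The values $\delta(x_i)\in A_{g+\varepsilon_i}$ are then arbitrary, and $\operatorname{Out}_C=\operatorname{Der}_C\cong\bigoplus_iA_{g+\varepsilon_i}$.*

**(2)** *Suppose $H$ is finite and $N=N_g\neq0$. Every element of $\operatorname{Der}_C$ is $\delta_b$ for a unique $b\in B_C$, and $\delta_b\mapsto Nb_g$ induces an isomorphism*
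$$\operatorname{Out}_C\cong(\mathfrak c/NA)_{g+|N|}.$$
*Here $\mathfrak c=(x_i,x_j)$ if $H\ne0$ and $N\in(x_i,x_j)^2$ for distinct $i,j\in I$; such a pair is unique. Otherwise $\mathfrak c=A$.*

**(3)** *If $H$ is infinite and $C$ is not a theta coset, then $\operatorname{Out}_C=0$.*

**(4)** *If $C$ is a theta coset, then $H\cong\mathbb Z$. Choose $a$ with $H=\mathbb Z\eta(a)$, write $h_i=\ell_i\eta(a)$, and put $\vartheta(b)=\sigma(x^a)b(x^a)^{-1}$. Then $y_i\in K^*w^{\ell_i}x_i$ for a unit $w$ of $A$. There is an isomorphism $A_g\cong\operatorname{Out}_C$ sending $t$ to the class of the σ-derivation*
$$\partial_t(x_i)=\Big(\frac{1-\vartheta^{\ell_i}}{1-\vartheta}\,t\Big)x_i .$$

**(5)** *Let $\sigma$ be a dilatation at $j$, and put $L=\gcd_{k\ne j}(y_k-\tau_g(x_k))$. If $L=0$, the elements of $\operatorname{Der}_C$ are given by $\delta(x_k)=0$ for $k\neq j$, with $\delta(x_j)\in A_{C+\varepsilon_j}$ arbitrary. If $L\neq0$, they are the $\delta_b$ with*
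$$b\in(L_1^{-1}A)_C\quad\text{if $H$ is infinite},$$
$$b\in(L_1^{-1}A)_C+(1+\theta_j+\dots+\theta_j^{m-1})(L_2^{-1}A)_g\quad\text{if }|H|=m.$$
*Here $\theta_j(b)=y_jbx_j^{-1}$, $L_1=\gcd(L,x_j)$, and $L_2=\gcd\big(L,(1-y_j^m\tau_g(x_j^m)^{-1})x_j\big)$.*

*For quantum affine spaces, only cases (1)–(3) occur. For quantum tori, case (5) does not occur.*

Let $D$ be the division ring of fractions of $A$.

**Theorem B.**

**(a)** *$\sigma$ is inner on $D$ if and only if $\sigma=\tau_g$ for some $g$.*

**(b)** *Let $A$ be a quantum affine space, and suppose that $\sigma$ is not of the form $\tau_g$; for example, $\sigma$ may be any non-toric automorphism. Every σ-derivation $\delta$ is $\delta_b$ for a unique $b\in B$. There is a nonzero normal element $f\in A$ such that $f(z-b)$ is a normal element of $A[z;\sigma,\delta]$ and*
$$A[f^{-1}][z;\sigma,\delta]=A[f^{-1}][z-b;\sigma].$$
*The same holds for any $A$ if, in addition, $\sigma$ has no theta coset.*

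**(c)** *Let $A=T$. There is a σ-derivation $\delta$ such that neither $\sigma$ nor $\delta$ is inner on $D$ if and only if $\sigma$ has a theta coset.*

The proof combines a coarser version of Jordan's weight decomposition with the gcd idea of [HLS]. It also uses the familiar description of $A$ as a cocycle twist of a commutative ring [AST, GL].

## 2. Normal elements and automorphisms

Order $\Gamma$ lexicographically. The largest and smallest exponents of nonzero elements of $T$ are additive under multiplication. In particular, the units of $A$ are the nonzero scalar multiples of monomials in the inverted variables. We write $\doteq$ for equality up to a nonzero scalar.

**Lemma 1.** *A nonzero element of $A$ is normal if and only if it is homogeneous.*

*Proof.* Homogeneous elements commute up to scalars, so they are normal. If $f\ne0$ is normal, write $fx_i=r_if$. Both extreme exponents of $r_i$ equal $e_i$, so $r_i=\lambda_ix_i$. Thus $q(a,e_i)=\lambda_i$ for every exponent $a$ of $f$ and every $i$. These equations determine $\bar a$. ∎

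**Factorization.** Since $B_{\bar a}=Fx^a$, the nonzero homogeneous elements of $B$ form a group $B^{\rm h}$, which is abelian modulo $K^*$. For each prime $p$ of $Z$, up to associates, choose a monomial multiple $\tilde p\in A$ lying in no $x_iA$ with $i\in I$.

Every element of $B^{\rm h}$ is, up to a scalar, uniquely of the form $x^a\prod\tilde p^{\,m_p}$. It lies in $T$ exactly when all $m_p\geq0$. Since each $A/x_iA$ with $i\in I$ is a domain, it lies in $A$ exactly when, in addition, $a_i\ge0$ for $i\in I$.

Hence $B^{\rm h}/K^*$ is free abelian. Nonzero homogeneous elements of $A$ factor uniquely, up to units, into the *primes* $x_i$ ($i\in I$) and $\tilde p$. This defines denominators and gcds. If $N\ne 0$ is the gcd of homogeneous elements $f_\nu\in A$, then, arguing component by component,
$$\{b\in B:f_\nu b\in A\text{ for all }\nu\}=N^{-1}A. \tag{2.1}$$

**Lemma 2.** *The ring $B$ is simple, and $\pi A$ is a prime ideal for every prime $\pi$.*

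*Proof.* Conjugation by monomials acts on the $B_g$ through distinct characters. So every ideal of $B$ is graded, and a nonzero ideal contains a unit.

The second claim is clear for $\pi=x_i$. Let $\pi=\tilde p$ and $rAt\subseteq\pi A$. Cancelling $x^a$ from $rx^at$ gives $\sum_gq(\bar a,g)rt_g\in\pi A$ for all $a\in\mathbb N^n$. By independence of characters, every $rt_g$ lies in $\pi A$, hence so does every $r_{g'}t_g$. Unique factorization gives $r\in\pi A$ or $t\in\pi A$. ∎

**A commutative model.** Write $G$ as a direct sum of cyclic groups with generators $g_1,g_2,\dots$. Define a bicharacter $\beta$ by $\beta(g_k,g_l)=q(g_k,g_l)$ for $k<l$, and $\beta(g_k,g_l)=1$ otherwise. Then
$$f\circ f'=\beta(|f|,|f'|)^{-1}ff'$$
defines an associative, commutative product on $B$. The ring $P=(A,\circ)$ is the ordinary ring $K[x_i\ (i\in I),\ x_i^{\pm1}\ (i\notin I)]$. On homogeneous elements $f\circ f'\doteq ff'$. So $A$ and $P$ have the same graded ideals, and the same products of graded ideals.

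**Lemma 3.** *Let $\sigma\in\operatorname{Aut}(A)$.*

1. *$\sigma$ extends to $B$ and permutes the primes up to units. There is an automorphism $s$ of $G$ preserving $q$, with $\sigma(A_g)=A_{sg}$. Moreover $q(G^s,H)=1$.*
2. *If $H$ has rank one, then $(s-1)H$ is finite.*
3. *If $A$ is a quantum affine space, then $H$ does not have rank one and $\sigma$ is not a dilatation.*
4. *Let $J\subseteq I$ and $k\notin J$. If $y_k^m\equiv\lambda x_k^m$ modulo $(x_j:j\in J)$, with $m\ge1$ and $\lambda\in K^*$, then $h_k=0$.*
5. *If $\sigma$ is a dilatation at $j$, then $y_j=ux_j$ for a unit $u$ of $A$.*

*Proof.* 1. By Lemma 1, $\sigma$ permutes the nonzero homogeneous elements of $A$, and $B$ is the localization at these elements. This gives the first sentence.

The homomorphism $\Gamma\to G$, $e_i\mapsto|y_i|$, preserves $q$ because $y_iy_j=q_{ij}y_jy_i$. It is surjective because $\sigma$ is. By nondegeneracy its kernel is $\{a:q(a,\Gamma)=1\}$, so it induces the required $s$. If $sg=g$, then $q(g,sg'-g')=q(sg,sg')/q(g,g')=1$.

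2. Suppose $v\in H$ and $(s-1)v$ has infinite order. Then $G^s+\mathbb Zv$ has finite index $m$ in $G$, and $q(v,\cdot)$ is trivial on this subgroup. Hence $mv=0$, a contradiction.

3. The ideal $\mathfrak m$ generated by all $A_g$ with $g\ne0$ is σ-stable. It is generated by the $x_i$ with $\varepsilon_i\neq0$. For $g\neq0$, the component $(\mathfrak m/\mathfrak m^2)_g$ is free of rank $\#\{i:\varepsilon_i=g\}$ over the commutative ring $A/\mathfrak m$. Therefore $s$ permutes the list $\varepsilon_1,\dots,\varepsilon_n$, counted with multiplicity.

It follows that $\sum h_i=0$, which excludes dilatations. It also follows that $s$ has finite order. If $H$ had rank one, part 2 would make $s$ a nontrivial unipotent map of $G\otimes\mathbb Q$, which has infinite order.

4. The quotient ring is again a selectively localized quantum space. In it, both extreme exponents of $y_k$ are $e_k$. So $x_k$ occurs in the homogeneous element $y_k$, and $|y_k|=\varepsilon_k$.

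5. Monomials not involving $x_j$ have degree in $G^s$, whereas $|y_j|=s\varepsilon_j\notin G^s$. So $x_j$ divides the prime $y_j$. ∎

## 3. Skew derivations with values in $B$

The formula $\theta_a(b)=\sigma(x^a)b(x^a)^{-1}$ defines an $F$-linear action of $\Gamma$ on $B$, with $\theta_aB_g=B_{g+\eta(a)}$. Write $\theta_i=\theta_{e_i}$.

A linear map $\delta:A\to B$ is a σ-derivation exactly when $f\mapsto\left(\begin{smallmatrix}\sigma(f)&\delta(f)\\0&f\end{smallmatrix}\right)$ is an algebra homomorphism. Thus the elements $c_i=\delta(x_i)x_i^{-1}$ are constrained only by the commutation relations, which become
$$(1-\theta_i)c_j=(1-\theta_j)c_i\quad\text{for all }i,j. \tag{3.1}$$
Such tuples correspond to *cocycles* $c:\Gamma\to B$, that is, maps with $c(a+a')=c(a)+\theta_ac(a')$, by $c(e_i)=c_i$. Every cocycle satisfies
$$(1-\theta_a)c(a')=(1-\theta_{a'})c(a). \tag{3.2}$$

We have $\delta(A)\subseteq A$ exactly when $c_i\in Ax_i^{-1}$ for all $i$. The map $\delta_b$ corresponds to $c_i=(1-\theta_i)b$. Each $B_C$ is Γ-stable, so we obtain the direct sum decompositions stated in §1.

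Fix $C=g+H$. Since $q(G^s,H)=1$, an element $a\in\Gamma_0$ acts on $B_C$ as multiplication by
$$\chi_C(a)=\sigma(x^a)\,\tau_g(x^a)^{-1}\in F^*.$$
For the same reason,
$$\delta_b(f)=(\tau_g(f)-\sigma(f))\,b\qquad(b\in B_C,\ |f|\in G^s). \tag{3.3}$$

**Proposition 4.** *Exactly one of the following holds.*

1. *$\sigma=\tau_g$. Then $H=0$ and $\Gamma$ acts trivially on $B_C$.*
2. *$C$ is a theta coset. Then $H\cong\mathbb Z$. In the notation of Theorem A(4), $y_i\doteq w^{\ell_i}x_i$ with $w=\sigma(x^a)(x^a)^{-1}$. The cocycles in $B_C$ are given by $c_i=\frac{1-\vartheta^{\ell_i}}{1-\vartheta}t$, where $t=c(a)\in B_C$ is arbitrary.*
3. *$\chi_C\neq1$ or $\operatorname{rank}H\ge2$. Then every cocycle in $B_C$ has the form $c_i=(1-\theta_i)b$ for a unique $b\in B_C$.*

*In cases 2 and 3, $B_C$ has no nonzero Γ-invariant element.*

*Proof.* If $\chi_C(a)\neq1$ for some $a\in\Gamma_0$, then (3.2) shows that $b=c(a)/(1-\chi_C(a))$ is the unique solution required in case 3.

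Suppose $\chi_C=1$. The homomorphism
$$\Gamma\to B^{\rm h}/K^*,\qquad a\mapsto\sigma(x^a)(x^a)^{-1},$$
then has kernel exactly $\Gamma_0$. So $H\cong\Gamma/\Gamma_0$ is torsion-free. The action on $B_C$ factors through $H$, and $B_C$ is free of rank one over the Laurent polynomial ring $F[H]$. If $H=0$, then $\chi_C=1$ says that $\sigma=\tau_g$.

If $H\cong\mathbb Z$, the displayed homomorphism gives $y_i\doteq w^{\ell_i}x_i$. The operator $1-\vartheta$ is injective, so by (3.2) every cocycle vanishes on $\Gamma_0$. A cocycle on $\Gamma/\Gamma_0\cong\mathbb Z$ is determined by an arbitrary value on a generator. This gives case 2.

If $\operatorname{rank}H\ge2$, choose linearly independent $h_i,h_j$. The elements $1-\theta_i$ and $1-\theta_j$ of $F[H]$ generate an ideal of height two, so they are coprime. By (3.1), $c_i=(1-\theta_i)b$ for a unique $b$. Cancelling $1-\theta_i$ in (3.1) gives $c_k=(1-\theta_k)b$ for every $k$. ∎

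## 4. Proof of Theorem A

The final assertions of the theorem follow from Lemma 3(3) and the definition of a dilatation. Put
$$\mathcal D=\{b\in B_C:\delta_b(A)\subseteq A\}.$$
In case 3 of Proposition 4 we have $\operatorname{Der}_C\cong\mathcal D$ and $\operatorname{Out}_C\cong\mathcal D/A_C$.

### Part (1)

If $H$ is finite, then $\Gamma_0\cap\mathbb N^n$ generates $\Gamma_0$. So $N_g=0$ is equivalent to $\chi_C=1$, and hence to $\sigma=\tau_g$. In that case (3.1) is vacuous and $\delta_b=0$ for all $b\in B_C$. ∎

### Part (2)

Here $\chi_C\ne1$. By (2.1) and (3.3), $\mathcal D\subseteq(N^{-1}A)_C$. If $H=0$, then (3.3) applies to every monomial, so equality holds and we are done.

Assume that $m=|H|>1$. Taking $f=x_k^m$ in the definition of $N$ gives
$$y_k^m\equiv\lambda_kx_k^m\pmod{NA},\qquad\lambda_k\in K^*. \tag{4.1}$$
No $x_j$ with $j\in I$ divides $N$, since otherwise Lemma 3(4) would make $\sigma$ a dilatation. Hence $N^{-1}A\cap T=A$, and
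$$M=(N^{-1}A/A)_C\ \subseteq\ M'=(N^{-1}T/T)_C .$$

**Step 1: an action of $H$.** Each $\theta_k$ maps $T$ and $N^{-1}T$ into themselves, so it acts on $M'$. By (3.3), every $a\in\Gamma_0\cap\mathbb N^n$ acts trivially. In particular $\theta_k^m=1$ on $M'$, and we obtain an action $h\mapsto\Theta_h$ of $H$, with $\Theta_{h_k}=\theta_k$. It permutes the homogeneous summands of $M'$ by translation of degrees.

For $b\in(N^{-1}A)_C$, the element $\delta_b(x_k)=(b-\theta_kb)x_k$ lies in $N^{-1}A$. So it lies in $A$ exactly when it lies in $T$. Thus
$$\mathcal D/A_C=M\cap(M')^H.$$
An invariant with $g$-component $\xi$ equals $\sum_{h\in H}\Theta_h\xi$. Call $\xi\in M_g$ *admissible* if $\Theta_h\xi\in M$ for all $h$. Then $b\mapsto b_g$ identifies $\mathcal D/A_C$ with the space of admissible elements.

For the rest of this part we work in the commutative model and omit the symbol $\circ$. Let $\bar P=P/(N)$. Multiplication by $N$ identifies $M\subseteq M'$ with the parts of degree in $C+|N|$ of
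$$\bar P\subseteq\bar P[x_1^{-1},\dots,x_n^{-1}].$$
For homogeneous $\xi\in M'$ and $a\in\mathbb N^n$, we have
$$x^a\,\Theta_{\eta(a)}\xi\doteq\sigma(x^a)\,\xi. \tag{4.2}$$
We must show that $\xi$ is admissible exactly when $\xi\in\mathfrak c/(N)$.

**Step 2: if some $\xi$ is not admissible, then $N\in(x_i,x_j)^2$ for distinct $i,j\in I$.**

Suppose $\zeta=\Theta_h\xi\notin\bar P$, and choose $a\in\mathbb N^n$ with $\eta(a)=h$. By (4.2), the ideal
$$\mathfrak a=\{f\in P:f\zeta\in\bar P\}$$
is the annihilator of the nonzero class of $\sigma(x^a)\xi$ in $P/(N,x^a)$. So $\mathfrak a$ lies in an associated prime $\mathfrak p$ of $(N,x^a)$. Since $N,x^a$ is a regular sequence in the Cohen–Macaulay ring $P$, this prime has height two. It therefore contains one or two of the variables, necessarily with indices in $I$.

Suppose it contains only $x_j$. We claim that
$$h=\eta(a')+rh_j,\qquad a'\in\mathbb N^n,\quad a'_j=0,\quad r\ge 0,\quad\theta_j^r\xi\in M,$$
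for suitable $a'$ and $r$. Let $G'=\langle\varepsilon_k:k\neq j\rangle$.

- If $\varepsilon_j\in G'$, then the $h_k$ with $k\ne j$ generate the finite group $H$, and we can take $r=0$.
- Suppose $\varepsilon_j\notin G'$. For $k\ne j$, (4.1) gives $y_k\notin\mathfrak p$. So $x_j\nmid y_k$, and $s\varepsilon_k\in G'$. Thus $sG'\subseteq G'$, and equality holds by the ascending chain condition on subgroups of $G$. Consequently $|y_j|\notin G'$, so $x_j\mid y_j$. Therefore $\theta_jM\subseteq M$, and any expression $h=\eta(a')+rh_j$ of the stated form works.

Now (4.2) gives $x^{a'}\zeta\doteq\sigma(x^{a'})\theta_j^r\xi\in\bar P$. So $x^{a'}\in\mathfrak p$, a contradiction.

Hence $\mathfrak p=(x_i,x_j)$. If $N\notin\mathfrak p^2$, then $\bar P_{\mathfrak p}$ is a discrete valuation ring. By (4.1), $\sigma(x^a)$ and $x^a$ have the same valuation there. Then $\sigma(x^a)\xi\in x^a\bar P_{\mathfrak p}$, contradicting $\mathfrak a\subseteq\mathfrak p$. This completes Step 2 and proves part (2) when $\mathfrak c=A$.

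**Step 3: the structure of $\sigma$ when $N\in\mathfrak p^2$.** Renumber so that $\mathfrak p=(x_1,x_2)$, with $1,2\in I$.

By (4.1) and Lemma 3(4), $h_k=0$ for $k>2$. Since $H\neq 0$ and $\sigma$ is not a dilatation, both $h_1$ and $h_2$ are nonzero. This proves that the pair is unique.

Also (4.1) gives $y_1,y_2\in\mathfrak p$. Thus $\sigma(\mathfrak p)\subseteq\mathfrak p$, with equality because $A$ is noetherian. So $y_1,y_2$ generate $\mathfrak p$. Write $P=P'[x_1,x_2]$, where $P'$ is generated by the other variables and their available inverses. Then
$$y_k\equiv u_{k1}x_1+u_{k2}x_2\pmod{\mathfrak p^2}\quad(k=1,2),\qquad U=(u_{kl})\in GL_2(P').$$
The nonzero entries of $U$ are homogeneous, with degrees in $G^s$.

The lowest-degree form $N^{\rm in}$ of $N$ in $x_1,x_2$ has positive degree. By (4.1) it divides both
$$(u_{k1}x_1+u_{k2}x_2)^m-\mu_kx_k^m\qquad(k=1,2), \tag{4.3}$$
for suitable $\mu_k\in K^*$.

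*The matrix $U$ is not diagonal.* Otherwise $u_{kk}$ has degree $h_k\neq0$, so it is not a scalar, and $u_{kk}^m\neq\mu_k$. Then $N^{\rm in}$ divides nonzero $P'$-multiples of both $x_1^m$ and $x_2^m$, which is impossible.

*We have $h_1=h_2$.* If a row of $U$ has two nonzero entries, then $\varepsilon_1-\varepsilon_2\in G^s$, as required. Otherwise $U$ is antidiagonal. The forms (4.3) are then linear in $x_1^m,x_2^m$. Their determinant must vanish, or we obtain the same contradiction as above. So $(u_{12}u_{21})^m=\mu_1\mu_2$, and $u_{12}u_{21}$ is a scalar. Hence
$$h_1+h_2=|u_{12}|+|u_{21}|=0,$$
that is, $\varepsilon_1+\varepsilon_2\in G^s$. It follows that $G=G^s+\mathbb Z\varepsilon_1$ and
$$h_1=|u_{12}|+\varepsilon_2-\varepsilon_1\equiv-2\varepsilon_1\pmod{G^s}.$$
Therefore $q(2h_1,\varepsilon_1)=q(h_1,h_1)^{-1}=1$. Since also $q(2h_1,G^s)=1$, nondegeneracy gives $2h_1=0$. So $h_1=h_2$.

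**Step 4: admissible elements when $N\in\mathfrak p^2$.** By Step 3, $\theta_1=\theta_2$ on $M'$, and this operator generates the action of $H$.

A homogeneous element of $M\cap\mathfrak p/(N)$ is a sum $x_1t_1+x_2t_2$ of homogeneous terms of the same degree. By (4.2), $\theta_k(x_kt_k)\doteq y_kt_k$. So $M\cap\mathfrak p/(N)$ is $H$-stable, and every $\xi\in\mathfrak p/(N)$ of the prescribed degree is admissible.

Conversely, suppose that an admissible $\xi$ is represented by $t\notin\mathfrak p$. Let $t'\in P$ represent $\theta_1\xi$. By (4.2), $x_kt'\doteq y_kt$ modulo $N$, and hence modulo $\mathfrak p^2$, for $k=1,2$. This forces $u_{12}=u_{21}=0$, contrary to Step 3. ∎

The proof also gives the inverse isomorphism explicitly. Starting from $b_g=N^{-1}t$, the other components of $b$ are determined modulo $A$ by (4.2).

### Part (3)

Case 3 of Proposition 4 applies, so we must show that $\mathcal D=A_C$. Suppose that a prime $\pi$ occurs in the denominator of a component of some $b\in\mathcal D$.

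Let $h_j$ have infinite order. For large $r$, the elements $bx_j^r$ and $y_j^rb$ have no degree in common. Their difference lies in $A$, so $bx_j^r\in A$. Hence $j\in I$ and $\pi=x_j$.

In particular, there is only one such $j$. For $k\ne j$, choose $m\ge1$ with $mh_k=0$. By (3.3), $x_j$ divides $y_k^m-\tau_g(x_k^m)$. Lemma 3(4) gives $h_k=0$. Thus $\sigma$ is a dilatation, a contradiction. ∎

### Part (4)

Use case 2 of Proposition 4. We first show that $w$ is a unit of $A$.

Suppose not. Whenever $\ell_i\neq0$, the element $y_ix_i^{-1}\doteq w^{\ell_i}$ is not a unit of $A$. So $i\in I$, and this element is a quotient of two non-associated primes. Hence $\ell_i=\pm1$, and $x_i$ is the denominator of $w^{\ell_i}$. There is therefore at most one index of each sign.

Both signs occur, since $\sigma$ is not a dilatation. Say $\ell_i=1$ and $\ell_j=-1$. Then $w=ux_jx_i^{-1}$ for a unit $u$ of $A$. We have $|u|\in G^s$, because $\ell_k=0$ for $k\notin I$. So
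$$(s-1)|w|=h_j-h_i=-2|w|,$$
contradicting Lemma 3(2).

Thus $w$ is a unit, and $\Gamma$ preserves $A$ and each $Ax_i^{-1}$.

Let $c$ be the cocycle of an element of $\operatorname{Der}_C$. We claim that every $c_i$ lies in $A$. This is clear for $i\notin I$. For $i\in I$, there is $k\neq i$ with $\ell_k\neq0$, and
$$(1-\theta_k)c_i=(1-\theta_i)c_k\in Ax_i^{-1}\cap Ax_k^{-1}=A.$$
The operator $1-\theta_k$ is injective on $B/A$, because $\theta_k$ shifts degrees by an element of infinite order. This proves the claim.

Hence $\operatorname{Der}_C=\{\partial_t:t\in A_C\}$. The inner elements are those with $t\in(1-\vartheta)A_C$. Since $A_C=\bigoplus_{r\in\mathbb Z}\vartheta^rA_g$, we have $A_C=A_g\oplus(1-\vartheta)A_C$. ∎

### Part (5)

If $L=0$, then $\theta_k=1$ on $B_C$ for $k\neq j$. Equations (3.1) then say exactly that each $c_k$ with $k\neq j$ is Γ-invariant. By Proposition 4, this means $c_k=0$.

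Let $L\neq0$, so that $\chi_C\neq1$. By (2.1) and (3.3),
$$\mathcal D=\{b\in(L^{-1}A)_C:(1-\theta_j)b\in x_j^{-1}A\}.$$
By Lemma 3(5), $\theta_j$ preserves $f^{-1}A$ for each nonzero homogeneous $f$. So $\mathcal D$ contains $(L^{-1}A\cap x_j^{-1}A)_C=(L_1^{-1}A)_C$. If $H$ is infinite, then $1-\theta_j$ is injective on $B/x_j^{-1}A$, so equality holds.

Let $|H|=m$ and put $\Sigma=1+\theta_j+\dots+\theta_j^{m-1}$. On $B_C$ we have $(1-\theta_j)\Sigma=1-\chi_C(me_j)$. This shows that $\Sigma(L_2^{-1}A)_g\subseteq\mathcal D$, and that $b_g\in L_2^{-1}A$ for every $b\in\mathcal D$.

For such $b$, the element $b-\Sigma b_g\in\mathcal D$ has zero $g$-component and is $\theta_j$-invariant modulo $x_j^{-1}A$. So all its components lie in $x_j^{-1}A$, and it belongs to $L_1^{-1}A$. ∎

## 5. Proof of Theorem B

We first note that
$$b\in D,\quad\delta_b(A)\subseteq B\quad\Longrightarrow\quad b\in B. \tag{5.1}$$
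Indeed, the formula $\delta_b(f^{-1})=-\sigma(f)^{-1}\delta_b(f)f^{-1}$ gives $\delta_b(B)\subseteq B$. The nonzero left ideal $\{r\in B:rb\in B\}$ is then two-sided, because
$$r\sigma(f)b=rbf-r\delta_b(f). \tag{5.2}$$
Since $B$ is simple, this ideal contains $1$.

**(a)** If $\sigma$ is conjugation by $b\in D^*$, then $\delta_b=0$. By (5.1), $b$ is a nonzero Γ-invariant element of $B$. Proposition 4 gives $\sigma=\tau_g$ for some $g$. The converse is clear.

**(c)** Suppose there is no theta coset. By Proposition 4, either $\sigma=\tau_g$ for some $g$, or every σ-derivation is inner on $B$.

Now suppose that $g+H$ is a theta coset. Then $\sigma$ is not inner on $D$, by (a). For $0\neq t\in T_g$ we have $t\notin(1-\vartheta)B$. So $\partial_t$ is not inner on $B$, and by (5.1) it is not inner on $D$.

**(b)** Existence and uniqueness of $b$ follow from Proposition 4 and Lemma 3(3). Let $f$ be the least common denominator of the components of $b$, and put $t=fb\in A$. Then $t\notin\pi A$ for every prime $\pi$ dividing $f$.

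For homogeneous $f'\in A$,
$$f\mid f'\iff bf'\in A\iff\sigma(f')b\in A\iff f\mid\sigma(f').$$
So $\sigma(f)=uf$ for a unit $u$, and $\sigma$ extends to $A[f^{-1}]$. The equality of Ore extensions follows from $(z-b)v=\sigma(v)(z-b)$ for $v\in B$.

Put $S=A[z;\sigma,\delta]$, $\omega=f(z-b)\in S$ and $r=bf-\sigma(t)\in A$. In the division ring of fractions of $S$,
$$\omega v\omega^{-1}=f\sigma(v)f^{-1}\quad(v\in B),\qquad\omega(z-b)\omega^{-1}=u^{-1}(z-b).$$
Therefore
$$\omega A\omega^{-1}=A,\qquad\omega z\omega^{-1}=u^{-1}(z-rf^{-1}).$$
To prove $\omega S\omega^{-1}=S$, it remains to show that $rf^{-1}\in A$.

We have $rb=\delta(t)\in A$. By (5.2), $rAb\subseteq A$, that is, $rf^{-1}At\subseteq A$. Let $f'$ be the least common denominator of the components of $rf^{-1}$; it divides $f$. If a prime $\pi$ divided $f'$, then
$$(f'rf^{-1})At\subseteq\pi A,$$
although both $f'rf^{-1}$ and $t$ lie in $A\setminus\pi A$. This contradicts Lemma 2. So $f'$ is a unit. ∎

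## 6. Examples

**Toric automorphisms.** Let $A$ be a quantum affine space and $\sigma(x_i)=\lambda_ix_i$. Then $H=0$, and
$$N_g=\gcd_i\big((\lambda_i-q(g,\varepsilon_i))x_i\big)$$
is $0$, a single variable, or $1$. These cases give, respectively, Jordan's σ-derivations conjugate to derivations on $T$, his locally inner σ-derivations, and no outer classes.

**Commutative rings.** If all $q_{ij}=1$, then $G=0$, and Theorem A(2) is the theorem of [HLS] for automorphisms of $A$.

**Torsion-free parameters.** If the $q_{ij}$ generate a torsion-free group, then $G$ is torsion-free. On such a quantum affine space, every σ-derivation is inner whenever $s\neq1$.

**A nonlinear automorphism.** Let $A$ be quantum affine $3$-space with $q_{ij}=q$ for $i<j$, where $q$ is not a root of unity. Let $\sigma$ fix $x_1,x_3$ and send $x_2$ to $x_2+x_1x_3$, as in [AC]. Here $G=\mathbb Z\varepsilon_1\oplus\mathbb Z\varepsilon_3$, $\varepsilon_2=\varepsilon_1+\varepsilon_3$ and $H=0$. For $g=k\varepsilon_1+l\varepsilon_3$,
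$$N_g=\gcd\big((1-q^{-l})x_1,\ (1-q^{k-l})x_2+x_1x_3,\ (1-q^k)x_3\big).$$
This is $1$ unless $g=0$, and $N_0=x_1x_3$. Since $(A/x_1x_3A)_{\varepsilon_2}=Kx_2$, the space $\operatorname{Out}_\sigma(A)$ is one-dimensional. It is spanned by the class of
$$\delta(x_1)=\delta(x_3)=0,\qquad\delta(x_2)=x_2.$$

**The ideal $\mathfrak c$ is needed.** Let $\operatorname{char}K\neq2$, let $A$ be the plane $x_1x_2=-x_2x_1$, and let $\sigma(x_1)=\lambda x_2$, $\sigma(x_2)=\mu x_1$. Then $|H|=2$, and
$$N_g=\gcd\big(x_1^2-\lambda^2x_2^2,\ x_2^2-\mu^2x_1^2,\ (\lambda\mu\pm1)x_1x_2\big),$$
with the plus sign for $g=0$ and the minus sign for $g=\varepsilon_1$. So all σ-derivations are inner unless $\lambda\mu=\pm1$.

For $\lambda\mu=1$, a basis of outer classes corresponds to $x_1,x_1^3,\dots$. For $\lambda\mu=-1$, it corresponds to $x_1^2,x_1^4,\dots$, the element $1$ being excluded by $\mathfrak c=(x_1,x_2)$. This agrees with [BC].

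**Failure of the dichotomy.** Let $T$ be the torus $x_1x_2=qx_2x_1$, with $q$ not a root of unity. Let $\sigma(x_1)=x_1$ and $\sigma(x_2)=x_1x_2$. The only theta coset is $H=\mathbb Z\varepsilon_1$, so $\operatorname{Out}_\sigma(T)$ is spanned by the class of
$$\delta(x_1)=0,\qquad\delta(x_2)=x_2.$$
Neither $\sigma$ nor $\delta$ is inner on $D$. Formally, $\delta$ is induced by the partial theta series $\sum_{k\ge0}q^{-k(k-1)/2}x_1^k$, which explains the terminology. Both maps preserve the quantum plane, so Theorem B(b) does not extend from automorphisms to injective endomorphisms.
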